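\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\se}{\widehat{\mathrm{se}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact Geometric Inference for Linear Inverse Problems\\ down to the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies inference from $n$ noisy Gaussian measurements of a parameter that has low complexity with respect to an arbitrary atom set. Let $w$ be the Gaussian width of the tangent cone and $\sigma$ the noise level. For every linear contrast of unit length we construct an estimator whose studentized error has exactly a Student distribution, whatever the parameter and the dimension. Its standard error is at most $(1+o(1))\sigma/\sqrt{n-w^2}$ as soon as $n-w^2\gg\sqrt{n\log n}$. Inference is thus possible essentially from the threshold for noiseless recovery, whereas the general theory of Cai, Liang and Rakhlin needs $n\gg w^4$. The same procedure estimates the whole parameter with squared error at most $\sigma^2\bar w^2/(n-\bar w^2)$, where $\bar w=w+O(\sqrt{\log n})$. It consists of convex programs and uses no knowledge of $\sigma$, $w$ or the atomic norm of the parameter. The leading constants and the threshold cannot be improved uniformly over atom sets. The analysis rests on a chi-square comparison between prediction error and estimation error that holds for general convex regularizers.
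\end{abstract}

\section{Introduction}

Many structured estimation problems are instances of the linear inverse model
\begin{equation}\label{model}
Y=XM+Z,
\end{equation}
where $X\in\RR^{n\times p}$ is an observed design, $Z$ is noise, and the unknown $M\in\RR^p$ is a combination of a few elements of an atom set $\A$. The dimension $p$ may be far larger than $n$. Except in Section~\ref{sec:general}, the entries of $X$ are independent $N(0,1)$ variables, and $Z\sim N(0,\sigma^2I_n)$ is independent of $X$, with $\sigma>0$. After division by $\sqrt n$, this is the Gaussian setting of \citet{CLR}. Three examples are worth keeping in mind.

\medskip\noindent
{\bf Sparse Regression.} The vector $M$ has few nonzero entries. The atoms are the signed basis vectors, and they generate the $\ell_1$ norm.

\medskip\noindent
{\bf Trace Regression.} The parameter is a matrix of low rank. The atoms are the rank-one matrices of unit norm, and they generate the nuclear norm.

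\medskip\noindent
{\bf Sign Vectors and Orthogonal Matrices.} Here $M$ is itself an atom. The associated norms are the $\ell_\infty$ norm and the spectral norm.

\medskip
Without noise, minimizing the atomic norm recovers $M$ once $n$ passes $w^2$, the squared Gaussian width of the tangent cone at $M$, and fails below this value \citep{CRPW,ALMT}. We ask whether $w^2$ also acts as the number of parameters in inference.
\begin{itemize}
\item[] {\bf Statistical Question:} In a regression with $d<n$ Gaussian covariates, each unit contrast has an exact Student interval with standard error close to $\sigma/\sqrt{n-d}$. Is the same true for every atom set, with $w^2$ in place of $d$?
\item[] {\bf Computational Question:} Can such an interval be found by convex programming when $\sigma$, $w$ and the atomic norm of $M$ are all unknown?
\end{itemize}
Both answers are affirmative.

\subsection{Inference in High-Dimensional Linear Inverse Problems}

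\citet{CLR} gave a theory of estimation and inference for general atom sets. Let $\gamma$ be the largest ratio of the atomic norm to the Euclidean norm on the tangent cone, and let $w_\A$ be the Gaussian width of $n^{-1/2}X\A$. Their Theorem~1 bounds the error of a Dantzig-type estimator by a multiple of $\sigma\gamma w_\A/\sqrt n$. Their Theorem~2 shows that a de-biased version is asymptotically normal along contrasts with boundedly many nonzero entries, provided that
\begin{equation}\label{old}
\gamma^2w_\A^2=o(\sqrt n).
\end{equation}
Both procedures use $\sigma$. When $w_\A$ is comparable to the width of $\A$, as in their examples, their Lemma~5 gives $\gamma w_\A\gtrsim w$. Condition \eqref{old} then forces $n\gg w^4$. For low-rank matrices, sign vectors and orthogonal matrices, this exceeds the ambient dimension.

The condition has since been relaxed in several settings with known Gaussian design. For the Lasso with sparsity $\kappa$, \citet{JM} reached $\kappa=o(n/\log^2p)$, and \citet{BZ22} treated arbitrary contrasts when $\kappa\log(p/\kappa)=o(n)$. \citet{CMW} analyzed the Lasso in the proportional regime, at all sampling rates above the phase transition. They obtained exact $p$-values and asymptotically valid intervals for single coordinates. The closest work on general penalties is \citet{BZ23}. It proves asymptotic normality for most directions when $p/n$ is bounded. For $p\ge n$ it requires a strongly convex penalty, with separate results for the Lasso and the group Lasso, so that general atomic norms are not covered. Sample splitting and cross-fitting \citep{CG,DML} turn a consistent initial estimator into an asymptotically valid interval. This handles the range $w^2=o(n)$ once the estimator is suitably tuned, but reserving a fixed fraction of the rows is no longer harmless when $w^2$ is comparable to $n$.

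When the design covariance is unknown the problem is different. \citet{YN} de-bias general constrained estimators in that setting, provided that the product of a cone width and the estimation error vanishes. Lower bounds of \citet{CG} and \citet{Lu} show that the parametric rate can then be out of reach.

For point estimation, \citet{OTH} identified $\sigma^2w^2/(n-w^2)$ as the squared error, in the small-noise limit, of least squares constrained by the true value of the norm. \citet{Han} found the asymptotic risk of convex constrained least squares at a fixed noise level, and showed that it is bounded by the same expression. In both results the constraint set is given. Sharp data-driven tuning is known in the proportional regime for the Lasso \citep{MM} and for strongly convex penalties \citep{BS}. \citet{Chatterjee} gave a tuning-free method for arbitrary norms, with guarantees in terms of the size of the parameter instead of its tangent cone.

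\subsection{Geometric Characterization of Exact Inference}

Fix a unit vector $v$, and put $\theta=\ip vM$ and $k=\lceil\sqrt n\,\rceil$. We construct statistics $\hat\theta$, $\se$ and $\hat M$ such that, for every $M\in\RR^p$,
\[
\frac{\hat\theta-\theta}{\se}\ \text{ has exactly the Student law with $k$ degrees of freedom.}
\]
Moreover, if $\bar w=w+C\sqrt{\log n}$ is smaller than $\sqrt n$, then with high probability
\[
\se\le\frac{(1+o(1))\,\sigma}{\sqrt{n-\bar w^2}},\qquad
\|\hat M-M\|^2\le\frac{\sigma^2\bar w^2}{n-\bar w^2}.
\]
No condition is placed on $p$, on $v$ or on the size of $M$.

The construction rotates the rows so that the column $Xv$ is concentrated in a single observation. Holding out that observation costs one sample and retains almost all the information about $\theta$. What remains is to estimate the component of $M$ orthogonal to $v$, with the sharp constant, from rows that say nothing about $\theta$. We do so with the help of a general inequality. In a Gaussian model with $m$ rows, the error $h$ of a convex regularized estimator satisfies
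\[
\|Xh\|^2\ \ge\ \frac{\sigma^2\|h\|^2}{\sigma^2+\|h\|^2}\,\chi^2_{m-1}
\]
in the stochastic sense of Lemma~\ref{lem:transfer}. This takes the place of the usual restricted eigenvalue argument, which loses an unbounded factor near the phase transition.

\subsection{Our Contributions}

\begin{itemize}
\item {\bf Exact inference for all atom sets and all contrasts.} Theorem~\ref{thm:main} replaces asymptotic normality by an exact pivot. It replaces \eqref{old} by $n>\bar w^2$, a condition that is needed only for the length of the interval. The procedure has no tuning parameter, and the bound extends to parameters that are only approximately structured.
\item {\bf Sharp finite-sample estimation.} Theorem~\ref{thm:known} is a nonasymptotic form of the bound $\sigma^2w^2/(n-w^2)$, with explicit constants, that remains valid as $w^2/n\to1$. Theorem~\ref{thm:main} attains this bound adaptively. Theorem~\ref{thm:lower} shows that the leading constants for estimation and inference are the best possible ones in terms of $n$ and $w$.
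\end{itemize}
Several ingredients have precedents. The estimator $\hat\theta$ has the one-step form of \citet{ZZ}. Exact inference from the known law of one covariate is the principle behind the conditional randomization test \citep{CFJL} and the leave-one-out test of \citet{CMW}. Random rotations were used for exact testing by \citet{Langsrud}, and transformations of the rows adapted to one coefficient by \citet{BR}. The change of variables through optimality conditions in Lemma~\ref{lem:transfer} is in the spirit of estimator augmentation \citep{Zhou}. Our last step is a variant of $Q$-aggregation \citep{DRZ}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} contains the geometric background and the algorithms. Section~\ref{sec:gauss} states the upper bounds, the inference theorem and the lower bound, and specializes them to the examples. Section~\ref{sec:general} weakens the distributional assumptions, and Section~\ref{sec:disc} discusses limitations. The theorems are proved in Section~\ref{sec:proofs}, the lemmas in Appendix~\ref{app:lemmas}, and the corollary in Appendix~\ref{app:cor}.

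\section{Preliminaries and Algorithms}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $B_2^p$ and $\mathbb S^{p-1}$ for its unit ball and sphere, and $\Pi_\K$ for the projection onto a closed convex set $\K$. The symbols $\chi_m$ and $\mathsf t_m$ denote chi and Student variables with $m$ degrees of freedom. The upper $\alpha/2$ quantiles of $\mathsf t_m$ and $N(0,1)$ are $t_{m,\alpha/2}$ and $z_{\alpha/2}$. A dyadic scale is a number $2^j$ with $j\in\ZZ$. The letter $C$ denotes a universal constant, and $a_n\gg b_n$ means $a_n/b_n\to\infty$. Errors are conveniently measured through the increasing function
\[
S(x)=\frac{x}{\sqrt{\sigma^2+x^2}},\qquad x\ge0.
\]
For $0\le W<\sqrt n$, the inequality $S(x)\le W/\sqrt n$ is equivalent to $x^2\le\sigma^2W^2/(n-W^2)$.

\subsection{Basic Convex Geometry}

An atom set is a compact set $\A\subset\RR^p$ whose convex hull contains the origin in its interior. Symmetry is not required. The atomic norm and the tangent cone are
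\[
\|b\|_\A=\inf\{r>0:b\in r\,\mathrm{conv}(\A)\},\qquad
T(M)=\overline{\mathrm{cone}}\,\{h:\|M+h\|_\A\le\|M\|_\A\}.
\]
In particular, $\|b\|_\A\le\|M\|_\A$ implies $b-M\in T(M)$.

\subsection{Gaussian Width and Effective Width}

The Gaussian width of a compact set $D$ is $w(D)=\EE\max_{h\in D}\ip gh$, where $g$ is a standard Gaussian vector. We abbreviate $w(M)=w(B_2^p\cap T(M))$. An arbitrarily small perturbation of $M$ can change $w(M)$ drastically, so we state the main theorem in terms of a smaller and more stable quantity.

\begin{definition}[Effective Width]
The effective width of $M$ is
\[
w_*=\inf_{M^\circ\in\RR^p}W(M^\circ),\qquad\text{where}\qquad
W(M^\circ)=\Big\{w^2(M^\circ)+\frac{n\|M-M^\circ\|^2}{\sigma^2}\Big\}^{1/2}.
\]
The choice $M^\circ=M$ shows that $w_*\le w(M)$.
\end{definition}

The following standard result combines the comparison inequalities in \citet{Gordon} with Gaussian concentration.

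\begin{lemma}[Gordon's Inequalities]\label{lem:gordon}
Let $G\in\RR^{m\times p}$ have independent $N(0,1)$ entries, and let $D\subset\mathbb S^{p-1}$ and $U\subset\mathbb S^{m-1}$ be nonempty and closed. For $t>0$, each of the bounds
\[
\min_{h\in D}\max_{u\in U}\ip u{Gh}\ge w(U)-w(D)-t,\qquad
\max_{h\in D}\|Gh\|\le\sqrt m+w(D)+t
\]
holds with probability at least $1-e^{-t^2/2}$.
\end{lemma}

Since $w(\mathbb S^{m-1})=\EE\chi_m\ge\sqrt{m-1}$, a special case is
\begin{equation}\label{chi}
\PP(\chi_m<\sqrt{m-1}-t)\le e^{-t^2/2},\qquad \PP(\chi_m>\sqrt m+t)\le e^{-t^2/2}.
\end{equation}
We also use the inequality of \citet[Lemma~1]{LM}:
\begin{equation}\label{LM}
\PP\big(|\chi_m^2/m-1|>2\sqrt{x/m}+2x/m\big)\le2e^{-x},\qquad x>0.
\end{equation}

\subsection{Point Estimation via Convex Relaxation}

For a design $G$ and a response $y$, consider the two programs
\begin{align}
&\min\{\|y-Gb\|:\ \|b\|_\A\le R\},\label{LS}\\
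&\min\{\|b\|_\A:\ \|y-Gb\|\le\epsilon\}.\label{BP}
\end{align}
The solution of a convex program always means its minimizer of least Euclidean norm. We call \eqref{BP} strictly feasible if $\|y-Gb\|<\epsilon$ for some $b$. Program \eqref{LS} with $R=\|M\|_\A$ serves as a benchmark. The data-driven procedure uses only \eqref{BP}.

\subsection{Statistical Inference via Rotation}\label{sec:rot}

Assume $n\ge25$ and fix a unit vector $v$. Put
\[
\theta=\ip vM,\qquad P=I_p-vv^\top,\qquad k=\lceil\sqrt n\,\rceil,\qquad N=n-2k-1.
\]
Let $(X_1,Y_1)$ be the first $k$ rows of the data, let $(X',Y')$ be the other $n-k$ rows, and set $\xi=X'v$. Draw $Q$ uniformly among the orthogonal matrices that send $\xi$ to $(\|\xi\|,0,\dots,0)^\top$. Divide $(QX'P,QY')$ into its first row $(x_0^\top,y_0)$, its last $N$ rows $(X_2,Y_2)$, and the $k$ rows $(X_3,Y_3)$ in between. With the noise divided in the same way,
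\begin{equation}\label{blocks}
y_0=\|\xi\|\theta+\ip{x_0}M+z_0,\qquad Y_j=X_jM+Z_j\quad(j=1,2,3).
\end{equation}
Let $\hat b\in v^\perp$ be an estimate of $PM$ computed from blocks 1 and 2 and from independent auxiliary randomness. Define
\begin{equation}\label{est}
\hat\theta=\frac{y_0-\ip{x_0}{\hat b}}{\|\xi\|},\qquad
\se=\frac{\|Y_3-X_3\hat b\|}{\sqrt k\,\|\xi\|},\qquad
\hat M=\hat b+\hat\theta v.
\end{equation}

\subsection{Estimating the Nuisance Component}\label{sec:alg}

Block 2 carries no information about $\theta$, because $X_2v=0$. This matters, since $PM$ need not have low complexity even though $M$ does. We therefore treat a guess $a$ for $\theta$ as a tuning parameter. Draw an independent $\zeta\sim N(0,I_N)$ and form
\begin{equation}\label{synthetic}
G=X_2+\zeta v^\top,\qquad y(a)=Y_2+a\zeta=GM_a+Z_2,\qquad\text{where } M_a=PM+av.
\end{equation}
This is a sample from the original model with parameter $M_a$, and $M_\theta=M$. For $m\le N$, solve \eqref{BP} on the first $m$ rows of $(G,y(a))$, and let $b(m,a,\epsilon)$ be the image of the solution under $P$. If the program is not strictly feasible, set $b(m,a,\epsilon)=0$. Let $\Lambda=40n$.

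\medskip\noindent
{\bf Step 1: Screening.} For a dyadic scale $s$ and $a\in s\ZZ$, say that $(s,a)$ \emph{passes} if
\[
\big\|Y_1-X_1\{b(N,a,6\sqrt n\,s)+av\}\big\|\le\Lambda s.
\]
Let $s_0$ be the smallest dyadic scale with $s_0\ge\|Y_1\|$, and let $\mathcal L_{s_0}=\{0\}$. For $s=s_0/2,s_0/4,\dots$, put
\[
\mathcal L_s=\big\{a\in\mathcal L_{2s}+\{-s,0,s\}:\ (s,a)\text{ passes}\big\},
\]
and stop at the first empty list. Let $\hat s$ be the scale of the last nonempty list and $\hat a$ its smallest element. If $Y_1=0$ or the search never stops, set $\hat b=0$. Both events have probability zero in the Gaussian model.

\medskip\noindent
{\bf Step 2: Candidates.} Let $\Delta=\hat s/\sqrt n$. Compute $b(N-\ell,a,\epsilon)$ for all triples with
\begin{equation}\label{grid}
\ell\in\{k,2k,4k,\dots\},\ \ \ell\le N/2;\qquad a\in\Delta\ZZ,\ \ |a-\hat a|\le2\Lambda\hat s;\qquad \epsilon/\Delta\in\{1,\dots,5n\Lambda\}.
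\end{equation}
List the results as $b_1,\dots,b_J$, in an order for which the corresponding values of $\ell$ satisfy $\ell_1\le\dots\le\ell_J$.

\medskip\noindent
{\bf Step 3: Aggregation.} Let $(X_{(i)},Y_{(i)})$ be the last $\ell_i$ rows of $(X_2,Y_2)$. Put
\[
e_i=Y_{(i)}-X_{(i)}b_i,\qquad r_i=\frac{16\sqrt{\log n}}{\ell_i}\|e_i\|,\qquad d_{ij}=\|b_i-b_j\|.
\]
Let $\Gamma$ be the antisymmetric matrix with
\[
\Gamma_{ij}=\frac2{\ell_i}\ip{X_{(i)}(b_j-b_i)}{e_i}-d_{ij}^2,\qquad i<j.
\]
For a probability vector $\lambda\in\RR^J$ write $b_\lambda=\sum_i\lambda_ib_i$, and define the convex functions
\[
F_j(\lambda)=\|b_\lambda-b_j\|^2+\sum_i\lambda_i\Big\{\Gamma_{ij}+\tfrac12\big(r_i^2-r_j^2-d_{ij}^2\big)\Big\}.
\]
The output is $\hat b=b_{\hat\lambda}$, where $\hat\lambda$ minimizes $\max_jF_j(\lambda)$.

\section{Local Geometric Theory: Gaussian Setting}\label{sec:gauss}

We first treat the benchmark estimator, whose analysis contains the two main tools, and then the data-driven procedure.

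\subsection{Local Geometric Upper Bound}

\begin{theorem}[Known Atomic Norm]\label{thm:known}
Let $\hat M_0$ solve \eqref{LS} with $(G,y)=(X,Y)$ and $R=\|M\|_\A$. If $t\ge1$ and $w(M)+4t<\sqrt n$, then with probability at least $1-4e^{-t^2/2}$,
\[
\|\hat M_0-M\|^2\le\sigma^2\,\frac{(w(M)+4t)^2}{n-(w(M)+4t)^2}.
\]
\end{theorem}

The result of \citet{Han} is finer in that it determines the limiting risk at each noise level. Theorem~\ref{thm:known} is an upper bound only, but it holds at every sample size, has a Gaussian tail, and allows the risk to diverge. It follows from two lemmas. In both, $G\in\RR^{m\times p}$ has independent $N(0,1)$ entries, $m\ge3$, and $z\sim N(0,\sigma^2I_m)$ is independent of $G$.

\begin{lemma}[Prediction Error Controls Estimation Error]\label{lem:transfer}
Let $y=G\beta+z$ with $\beta\in\RR^p$, and let $f:\RR^p\to\RR\cup\{+\infty\}$ be a proper closed convex function with bounded sublevel sets. Consider either of the following cases.
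\begin{itemize}
\item[(a)] $\hat\beta$ solves $\min_b\{\frac12\|y-Gb\|^2+f(b)\}$, and $\F$ is the whole sample space.
\item[(b)] $f$ is finite, $\epsilon>0$, $\F$ is the event that $\|y-Gb\|<\epsilon$ for some $b$, and on this event $\hat\beta$ solves $\min\{f(b):\|y-Gb\|\le\epsilon\}$.
\end{itemize}
Then the error $h=\hat\beta-\beta$ satisfies, for every $x>0$,
\[
\PP\Big(\F\cap\big\{\|Gh\|<x\,\sigma S(\|h\|)\big\}\Big)\le\PP(\chi_{m-1}<x).
\]
\end{lemma}

The lemma assumes no relation among $m$, $p$, $f$ and $\beta$. It is sharp up to two degrees of freedom: for ordinary least squares with one covariate, $\|Gh\|/\{\sigma S(\|h\|)\}$ is exactly $\chi_{m+1}$. The geometry enters only through the second lemma.

\begin{lemma}[Prediction Error]\label{lem:pred}
Let $m\le n$, fix $M^\circ\in\RR^p$, and put $\K=\{Gb:\|b\|_\A\le\|M^\circ\|_\A\}$. For $t>0$, with probability at least $1-3e^{-t^2/2}$,
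\[
\|\Pi_\K(GM+z)-GM\|\le\sigma\,\frac{(\sqrt m+t)\,(W(M^\circ)+t)}{\sqrt{m-2}}.
\]
\end{lemma}

\subsection{Local Geometric Inference: Confidence Intervals and Hypothesis Testing}

Our main result is the following.

\begin{theorem}[Exact Geometric Inference]\label{thm:main}
There is a universal constant $C$ with the following property. Let $n\ge25$. Let the dimension $p$, the atom set $\A$, the parameter $M$, the noise level $\sigma>0$ and the unit vector $v$ be arbitrary. Define $\hat\theta$, $\se$ and $\hat M$ by \eqref{est}, with $\hat b$ from Section~\ref{sec:alg}.
\begin{itemize}
\item[(i)] The ratio $(\hat\theta-\theta)/\se$ has exactly the law of $\mathsf t_k$.
\item[(ii)] Put $\bar w=w_*+C\sqrt{\log n}$ and suppose that $\bar w^2<n$. With probability at least $1-1/n$,
\[
\se\le\Big(1+\frac{C\sqrt{\log n}}{n^{1/4}}\Big)\frac{\sigma}{\sqrt{n-\bar w^2}},\qquad
\|\hat M-M\|^2\le\frac{\sigma^2\bar w^2}{n-\bar w^2},
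\]
and the procedure solves at most $Cn^4\log(2+\|M\|/\sigma)$ convex programs.
\end{itemize}
\end{theorem}

By part (i), the interval
\begin{equation}\label{CI}
\big[\hat\theta-t_{k,\alpha/2}\,\se,\ \ \hat\theta+t_{k,\alpha/2}\,\se\big]
\end{equation}
has coverage exactly $1-\alpha$ on all of $\RR^p$. Likewise, referring $|\hat\theta-\theta_0|/\se$ to the law of $|\mathsf t_k|$ gives an exact $p$-value for the hypothesis $\ip vM=\theta_0$. A poor choice of atoms can lengthen the interval but cannot affect its coverage. By part (ii), if $n-w_*^2\gg\sqrt{n\log n}$, then with high probability the length is at most
\[
\big(2z_{\alpha/2}+o(1)\big)\frac{\sigma}{\sqrt{n-w_*^2}}.
\]

\begin{remark}
When $w_*^2=o(n)$, this is asymptotically the length of the usual interval with $PM$ known. The same condition makes $\|\hat M-M\|/\sigma$ tend to zero. The gap between the sufficient conditions for estimation and for inference in \citet[Remark~1]{CLR} therefore disappears for every atom set.
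\end{remark}

Two further lemmas describe Steps 1 and 3. The first locates $\sigma$ and $\theta$ to polynomial accuracy. The second is deterministic.

\begin{lemma}[Screening]\label{lem:screen}
Step 1 stops almost surely. Under the assumption of Theorem~\ref{thm:main}(ii), with $C$ large enough, the following hold with probability at least $1-2n^{-2}$:
\begin{equation}\label{pilot}
\sigma/\Lambda\le\hat s<2\sigma,\qquad|\hat a-\theta|\le\Lambda\hat s,
\end{equation}
and Step 1 solves $O(n^3\log(n+\|M\|/\sigma))$ programs.
\end{lemma}

\begin{lemma}[Aggregation]\label{lem:agg}
Put $\delta_i=\|b_i-PM\|$. If $|\Gamma_{ij}-(\delta_i^2-\delta_j^2)|\le r_id_{ij}$ for all $i<j$, then
\[
\|\hat b-PM\|^2\le\min_j\,(\delta_j^2+r_j^2).
\]
\end{lemma}

\subsection{Minimax Lower Bound}

Classical regression on $d$ covariates can be embedded in the present framework with width at most $\sqrt d+1$. The standard Bayesian argument for that model then limits every bound stated in terms of $n$ and $w$.

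\begin{theorem}[Lower Bound]\label{thm:lower}
Let $E\subset\RR^p$ be a subspace of dimension $d$ that contains $v$. There is an atom set for which $w(M)\le\sqrt d+1$ for all $M\in E$. Let $\check\theta$ and $\check M$ be any estimators, possibly randomized and possibly using $\sigma$ and $E$. If $d\le n$, then for every $x>0$,
\begin{align*}
\inf_{M\in E}\PP(|\check\theta-\theta|\le x)&\le\PP\Big(\frac{\sigma|\mathsf t_{n-d+1}|}{\sqrt{n-d+1}}\le x\Big),\\
\inf_{M\in E}\PP(\|\check M-M\|\le x)&\le\PP\Big(\frac{\sigma\chi_d}{\chi_{n-d+1}}\le x\Big),
\end{align*}
where the two chi variables are independent. If $d>n$, both infima are zero.
\end{theorem}

Suppose that, uniformly on $E$, an interval has coverage $1-\alpha$ and has length at most $2x$ with probability $1-o(1)$. Applying the theorem to its midpoint gives $x\ge(z_{\alpha/2}-o(1))\sigma/\sqrt{n-d}$ as $n-d\to\infty$. The interval \eqref{CI} attains this bound whenever $n-d\gg\sqrt{n\log n}$. If also $d\gg\log n$, then $\hat M$ attains the optimal squared error $(1+o(1))\sigma^2d/(n-d)$.

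\subsection{Applications of the Geometric Approach}

Known bounds on the width turn Theorem~\ref{thm:main} into explicit statements.

\begin{corollary}\label{cor}
Define $d$ according to the structure of $M$:
\begin{center}
\begin{tabular}{lll}
\hline
Parameter & Atomic norm & $d$\\
\hline
$\kappa$-sparse vector in $\RR^p$ & $\ell_1$ & $2\kappa\log(p/\kappa)+5\kappa/4$\\
$p_1\times p_2$ matrix of rank $r$ & nuclear & $3r(p_1+p_2-r)$\\
sign vector in $\RR^p$ & $\ell_\infty$ & $p/2$\\
$p_1\times p_1$ orthogonal matrix & spectral & $(3p_1^2-p_1)/4$\\
\hline
\end{tabular}
\end{center}
Suppose that $n-d\gg\sqrt{n\log n}$. For each unit contrast $v$, the interval \eqref{CI} has coverage $1-\alpha$, and with probability tending to one its length is at most $(2z_{\alpha/2}+o(1))\sigma/\sqrt{n-d}$. If in addition $d\gg\log n$, then $\|\hat M-M\|^2\le(1+o(1))\sigma^2d/(n-d)$ with probability tending to one.
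\end{corollary}

In trace regression, for example, $n\ge4r(p_1+p_2)$ measurements give exact intervals of length $O(\sigma/\sqrt n)$ for any linear form. Condition \eqref{old} asks for $n\gg r^2(p_1+p_2)^2$. For sign vectors, the requirement drops from $n\gg p^2$ to slightly more than $p/2$.

\section{Local Geometric Theory: General Setting}\label{sec:general}

Coverage depends on the distribution of only one column. We keep the notation of Section~\ref{sec:rot}, and write $Z'$ for the noise in the last $n-k$ rows.

\begin{theorem}[General Design and Noise]\label{thm:general}
In model \eqref{model}, suppose only that $\xi=X'v$ is spherically symmetric, almost surely nonzero, and independent of $(X'P,Z',X_1,Y_1)$. Let $\hat b$ be any estimate of the kind allowed in Section~\ref{sec:rot}. Then \eqref{CI} has coverage at least $1-\alpha$. If $\se>0$ almost surely, then $(\hat\theta-\theta)/\se$ has exactly the law of $\mathsf t_k$.
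\end{theorem}

Thus the noise may be heavy-tailed or dependent, and the rest of the design is unrestricted.

\begin{remark}
Theorem~\ref{thm:main} applies in full when the rows of $X$ are independent $N(0,\Sigma)$ vectors with $\Sigma$ known and invertible. Use the design $X\Sigma^{-1/2}$, the parameter $\Sigma^{1/2}M$, the atoms $\Sigma^{1/2}\A$, and the unit vector proportional to $\Sigma^{-1/2}v$. The tangent cone becomes $\Sigma^{1/2}T(M)$, the estimation error is measured in the norm $\|\Sigma^{1/2}\cdot\|$, and the standard error for $\ip vM$ acquires the factor $(v^\top\Sigma^{-1}v)^{1/2}$.
\end{remark}

\section{Discussion}\label{sec:disc}

Under Gaussian design, the squared width of the tangent cone plays the part of the number of covariates in the classical Student theory, including the leading constants. The results have several limitations. The lower bound is a worst-case statement over atom sets, and we do not claim that the constants are minimax for each particular structure. The design covariance must be known. The procedure is randomized and must be rerun for each contrast. Its grid and its constants were chosen to keep the proofs short, and they are far from practical. Finally, we do not know whether the term $\sqrt{\log n}$ in $\bar w$, which is absent from Theorem~\ref{thm:known}, is a necessary cost of adaptation.

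\section{Proofs}\label{sec:proofs}

We prove Theorem~\ref{thm:general} first, then Theorems~\ref{thm:known} and~\ref{thm:main}, and last the lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The first row of $Q$ is $\xi^\top/\|\xi\|$. It is uniform on the sphere, and $Q$ is uniform given this row. Hence $Q$ is Haar distributed and independent of $(X'P,Z',X_1,Y_1)$. The block $(X_2,Y_2)$ consists of the last $N$ rows of $Q(X'P,\,X'PM+Z')$. Let $(U_0,U_1)\in\RR\times\RR^k$ be the first $k+1$ coordinates of $Q\{X'P(M-\hat b)+Z'\}$. By \eqref{blocks} and \eqref{est},
\begin{equation}\label{U}
\hat\theta-\theta=\frac{U_0}{\|\xi\|},\qquad\se=\frac{\|U_1\|}{\sqrt k\,\|\xi\|}.
\end{equation}
Let $O$ be a fixed orthogonal matrix of order $k+1$. Replacing $Q$ by $\mathrm{diag}(O,I_N)Q$ preserves its law, leaves $\hat b$ unchanged, and multiplies $U=(U_0,U_1)$ by $O$. So $U$ is spherically symmetric. Given $U\ne0$, the ratio $\sqrt k\,U_0/\|U_1\|$ therefore has the law of $\mathsf t_k$. On the event $U=0$ we have $\hat\theta=\theta$ and $\se=0$, and the interval covers $\theta$.
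\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
We first show that, for $x\ge0$, $t\ge1$ and $x+4t<\sqrt m$,
\begin{equation}\label{elem}
\frac{(\sqrt m+t)(x+t)}{(\sqrt{m-2}-t)\sqrt{m-2}}\le\frac{x+4t}{\sqrt m}.
\end{equation}
Put $u=t/\sqrt m<1/4$. Since $\sqrt{m-2}\ge\sqrt m-t/2$, the left side is at most
\[
\frac{x+t}{\sqrt m}\cdot\frac{1+u}{(1-3u/2)(1-u/2)}\le\frac{x+t}{\sqrt m}\Big(1+\frac{3u}{1-2u}\Big)\le\frac{x+t}{\sqrt m}+3u.
\]
The last step uses $(x+t)/\sqrt m\le1-3u$. This proves \eqref{elem}.

Let $h=\hat M_0-M$. Apply Lemma~\ref{lem:transfer}(a), with $f$ the convex indicator of $\{b:\|b\|_\A\le\|M\|_\A\}$, together with \eqref{chi}. Apply also Lemma~\ref{lem:pred} with $M^\circ=M$. With probability at least $1-4e^{-t^2/2}$,
\[
(\sqrt{n-2}-t)\,\sigma S(\|h\|)\le\|Xh\|\le\sigma\frac{(\sqrt n+t)(w(M)+t)}{\sqrt{n-2}}.
\]
By \eqref{elem}, $S(\|h\|)\le(w(M)+4t)/\sqrt n$, which is the assertion.
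\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(X'P,Z')$ is independent of $(\xi,Q)$, and its law is invariant under rotations of the rows. Hence $\xi$, $(x_0,z_0)$ and the three blocks $(X_j,Z_j)$ are independent. The vector $x_0$ and the rows of $X_2$ and $X_3$ are independent $N(0,P)$ vectors, and the noise entries are independent $N(0,\sigma^2)$ variables, independent of the designs. In particular, $G$ in \eqref{synthetic} has independent $N(0,1)$ entries. Given $\xi$ and $\hat b$, the vector $U$ in \eqref{U} satisfies
\begin{equation}\label{tau}
U\sim N(0,\tau^2I_{k+1}),\qquad\tau^2=\sigma^2+\|\hat b-PM\|^2.
\end{equation}
This proves (i).

For (ii), the hypothesis implies $n>C^2\log n$. By enlarging $C$ we may therefore assume that $n$ exceeds any given universal constant. Put $L=\log n$ and $t=4\sqrt L$, so that $e^{-t^2/2}=n^{-8}$. Fix $M^\circ$ with $W(M^\circ)\le w_*+1$, and set
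\[
W_1=W(M^\circ)+13+4t,\qquad W_2=W_1+292\sqrt L.
\]
For $C$ large, $W_2+2t\le\bar w<\sqrt n$. In particular $\|M-M^\circ\|\le\sigma$. By \eqref{chi}, outside an event of probability $3n^{-8}$,
\begin{equation}\label{norms}
\|Z_2\|<2\sigma\sqrt n,\qquad\|G(M-M^\circ)\|<2\sigma\sqrt n,\qquad\|\zeta\|<2\sqrt n.
\end{equation}
We work on this event and on the event of Lemma~\ref{lem:screen}.

\medskip\noindent
\emph{A deterministic family containing the candidates.}
Let $\mathcal C$ be the set of triples $(\ell,a,\epsilon)$ such that $\ell$ is as in \eqref{grid} and, for some dyadic scale $s\in[\sigma/\Lambda,2\sigma)$,
\[
a\in(s/\sqrt n)\ZZ,\qquad|a-\theta|\le3\Lambda s,\qquad\epsilon\sqrt n/s\in\{1,\dots,5n\Lambda\}.
\]
This set is not random, and $|\mathcal C|=O(n^{7/2}L^2)\le n^4$. By \eqref{pilot} it contains all the triples in \eqref{grid}. Together with Lemma~\ref{lem:screen}, this gives the bound on the number of programs. The union bounds below run over $\mathcal C$, so the dependence of $(\hat s,\hat a)$ on the data plays no role in them.

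\medskip\noindent
\emph{One candidate is accurate.}
Let $\ell_*=n\sqrt L/W_1$. Since $16\sqrt L\le W_1\le\sqrt n$, we have $k\le\ell_*\le n/16$. Fix the value $\ell$ in \eqref{grid} with $\ell_*/2<\ell\le\ell_*$, and let $m=N-\ell$. In this step, $G$, $y(a)$ and $\zeta$ are restricted to their first $m$ rows, and $\K$ is as in Lemma~\ref{lem:pred}.

By \eqref{pilot}, $\Delta\le2\sigma/\sqrt n$, and the grid contains a point $a$ with $|a-\theta|\le\Delta$. For this point,
\[
y(a)-y(\theta)=G(M_a-M)=(a-\theta)\zeta
\]
has norm at most $4\sigma$. Let $R_a$ be the distance from $y(a)$ to $\K$. By \eqref{norms},
\[
R_a+\Delta\le\|y(a)-GM^\circ\|+\Delta\le5\sigma\sqrt n\le5n\Lambda\Delta.
\]
So the grid contains a value $\epsilon\in(R_a,R_a+\Delta]$. For this value, \eqref{BP} is strictly feasible, and it has a feasible point of atomic norm at most $\|M^\circ\|_\A$. Its solution $\hat\beta$ therefore satisfies $G\hat\beta\in\K$. The projection inequality gives
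\[
\|G\hat\beta-\Pi_\K y(a)\|^2\le\epsilon^2-R_a^2\le2\Delta\epsilon\le20\sigma^2.
\]
Since $\Pi_\K$ is $1$-Lipschitz and $\sqrt{20}+4+4<13$,
\[
\|G(\hat\beta-M_a)\|\le\|\Pi_\K y(\theta)-GM\|+13\sigma.
\]
Apply Lemma~\ref{lem:pred} once, and apply Lemma~\ref{lem:transfer}(b) with $\beta=M_a$ to every triple in $\mathcal C$. Outside an event of probability $3n^{-8}+n^{-4}$,
\[
(\sqrt{m-2}-t)\,S(\|\hat\beta-M_a\|)\le\frac{(\sqrt m+t)(W(M^\circ)+13+t)}{\sqrt{m-2}}.
\]
Let $b_{j_*}=P\hat\beta$ be the corresponding candidate. Then $\ell_{j_*}=\ell$ and $\delta_{j_*}\le\|\hat\beta-M_a\|$, because $PM_a=PM$. Consequently
\begin{equation}\label{oracle}
S(\delta_{j_*})\le W_1/\sqrt m.
\end{equation}
This follows from \eqref{elem} if $W_1<\sqrt m$, and from $S<1$ otherwise.

\medskip\noindent
\emph{The aggregate is almost as accurate.}
Take two fixed triples of $\mathcal C$, with estimates $b_i,b_j$ and with $\ell_i\le\ell_j$. Both estimates are independent of $(X_{(i)},Y_{(i)})$. Given them, the coordinates of $X_{(i)}(b_j-b_i)$ and $e_i$ form $\ell_i$ independent centered Gaussian pairs. The variances are $d_{ij}^2$ and $\tau_i^2=\sigma^2+\delta_i^2$, and the covariance is
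\[
\ip{b_j-b_i}{PM-b_i}=\tfrac12\big(\delta_i^2-\delta_j^2+d_{ij}^2\big).
\]
If $d_{ij}=0$, then $\Gamma_{ij}=\delta_i^2-\delta_j^2=0$. Otherwise put $V=X_{(i)}(b_j-b_i)/d_{ij}$. In either case put $V'=e_i/\tau_i$. Use \eqref{LM} with $x=11L$, recalling that $\ell_i\ge\sqrt n$. Outside an event of probability $6n^{-11}$, each of $\|V'\|^2$ and $\|V\pm V'\|^2$ equals its conditional mean up to a relative error $\eta=7\sqrt{L/\ell_i}$. The means of $\|V\pm V'\|^2$ add up to $4\ell_i$. By polarization, $\ip V{V'}/\ell_i$ is then within $\eta$ of its mean. For large $n$ we obtain
\[
|\Gamma_{ij}-(\delta_i^2-\delta_j^2)|\le14\tau_id_{ij}\sqrt{L/\ell_i},\qquad
14\tau_i\sqrt{L/\ell_i}\le r_i\le17\tau_i\sqrt{L/\ell_i}.
\]
These bounds hold for all pairs from $\mathcal C$ outside an event of probability $6n^{-3}$. Lemma~\ref{lem:agg} now yields $\tau^2\le\tau_{j_*}^2(1+289L/\ell)$. Since $\sigma^2/\tau_{j_*}^2=1-S^2(\delta_{j_*})$, it follows from \eqref{oracle} that
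\[
1-\frac{\sigma^2}{\tau^2}\le\frac{W_1^2}m+\frac{289L}\ell.
\]
Here $m\ge n-4\ell$ and $\ell\le n/16$, so $n/m\le1+6\ell/n$. By the choice of $\ell$,
\[
n\Big(1-\frac{\sigma^2}{\tau^2}\Big)\le W_1^2+6W_1\sqrt L+578\,W_1\sqrt L\le W_2^2.
\]
Equivalently,
\begin{equation}\label{taubound}
\tau^2\le\frac{n\sigma^2}{n-W_2^2}.
\end{equation}

\medskip\noindent
\emph{Conclusion.}
By \eqref{chi} and \eqref{tau}, outside an event of probability $4n^{-8}$,
\[
\|U_1\|\le\tau(\sqrt k+t),\qquad|U_0|\le\tau t,\qquad\|\xi\|\ge\sqrt{n-k-1}-t.
\]
The bound on $\se$ follows from \eqref{U} and \eqref{taubound}. Also $(\hat\theta-\theta)^2\le2t^2\tau^2/n$, and hence
\[
\|\hat M-M\|^2=\tau^2-\sigma^2+(\hat\theta-\theta)^2\le\sigma^2\frac{W_2^2+2t^2}{n-W_2^2}\le\frac{\sigma^2\bar w^2}{n-\bar w^2}.
\]
The exceptional events have total probability $O(n^{-2})$, which is at most $1/n$ for large $n$.
\end{proof}

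\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\A$ be the union of the unit sphere of $E$ and the sphere of radius $p^{-1/2}$ in $E^\perp$. Then $\|b\|_\A=\|\Pi_Eb\|+\sqrt p\,\|\Pi_{E^\perp}b\|$. For $M\in E$, the triangle inequality shows that every $h\in T(M)$ satisfies $\sqrt p\,\|\Pi_{E^\perp}h\|\le\|\Pi_Eh\|$. Hence
\[
w(M)\le\EE\|\Pi_Eg\|+p^{-1/2}\,\EE\|\Pi_{E^\perp}g\|\le\sqrt d+1.
\]

Projecting $\check M$ onto $E$ can only reduce its error. Identify $E$ with $\RR^d$, and let $X_E$ be the restriction of $X$ to $E$. Under the prior $N(0,\rho^2I_d)$, the posterior is Gaussian with covariance $V_\rho=(\rho^{-2}I_d+\sigma^{-2}X_E^\top X_E)^{-1}$. A centered Gaussian measure gives a symmetric convex set at least as much mass as any translate of that set \citep{Anderson}. The two infima are therefore at most
\[
\PP\big(|\ip v{V_\rho^{1/2}g}|\le x\big)\qquad\text{and}\qquad\PP\big(\|V_\rho^{1/2}g\|\le x\big),
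\]
where $g\sim N(0,I_d)$ is independent of $X_E$. Let $\rho\to\infty$. If $d\le n$, then $V_\rho\to\sigma^2(X_E^\top X_E)^{-1}$. For each fixed unit vector $u$, the variable $1/\{u^\top(X_E^\top X_E)^{-1}u\}$ has the law of $\chi^2_{n-d+1}$. Taking $u=v$, and then $u=g/\|g\|$ conditionally on $g$, gives the two bounds. If $d>n$, then almost surely $v$ is outside the row space of $X_E$. Thus $v^\top V_\rho v\to\infty$, and both probabilities tend to zero.
\end{proof}

\appendix

\section{Proofs of the Technical Lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
\emph{Reduction to a strongly convex penalty.}
Let $\hat\beta_\eta$ be the solution with $f$ replaced by $f+\eta\|\cdot\|^2$. Comparing objective values shows that $\|\hat\beta_\eta\|\le\|\hat\beta\|$, and that every limit point as $\eta\downarrow0$ minimizes the original program. Hence $\hat\beta_\eta\to\hat\beta$ on $\F$. The event $\F$ does not depend on $f$, and the inequality in the lemma is strict. By Fatou's lemma, it suffices to treat strongly convex $f$. In that case the convex conjugate $f^*$ has a Lipschitz gradient, and $f$ has the unique minimizer $b_0=\nabla f^*(0)$.

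\medskip\noindent
\emph{Optimality conditions.}
For $\nu\in\RR^m\setminus\{0\}$, let $\rho(\nu)=\nu$ in case (a) and $\rho(\nu)=\epsilon\nu/\|\nu\|$ in case (b). Define
\[
h_G(\nu)=\nabla f^*(G^\top\nu)-\beta,\qquad\Psi_G(\nu)=\rho(\nu)+Gh_G(\nu).
\]
With the convention $\epsilon=0$ in case (a), consider the events
\[
\F_0=\{\|y-Gb_0\|\le\epsilon\},\qquad\F_1=\{z=\Psi_G(\nu)\text{ for some }\nu\ne0\}.
\]
On $\F$ the Karush--Kuhn--Tucker conditions hold; in case (b) this is ensured by strict feasibility. They provide a multiplier $\nu$ with $G^\top\nu\in\partial f(\hat\beta)$. Either $\nu=0$ and $\F_0$ occurs, or $y-G\hat\beta=\rho(\nu)$ and $\F_1$ occurs. Conversely, the unique solution is $b_0$ on $\F_0$, and it is $\beta+h_G(\nu)$ on $\F_1$. The intersection $\F_0\cap\F_1$ is contained in the null event $\{\|y-Gb_0\|=\epsilon\}$. Let $\mathcal B=\{\|Gh\|<x\sigma S(\|h\|)\}$. It is enough to prove that
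\begin{equation}\label{goal}
\PP(\F_i\cap\mathcal B)\le\PP(\F_i)\,\PP(\chi_{m-1}<x),\qquad i=0,1.
\end{equation}
Note that $\mathcal B$ cannot occur when $h=0$.

\medskip\noindent
\emph{The event $\F_0$.}
Here $h=b_0-\beta$ is deterministic, and $\F_0$ is determined by $r=z-Gh$. Given $r$, the vector $Gh$ is Gaussian, with mean parallel to $r$ and covariance $\sigma^2S^2(\|h\|)I_m$. The norm of its component orthogonal to $r$ is therefore distributed as $\sigma S(\|h\|)\chi_{m-1}$. This proves \eqref{goal} for $i=0$.

\medskip\noindent
\emph{Change of variables on $\F_1$.}
Fix $G$. The map $\Psi_G$ is locally Lipschitz on $\RR^m\setminus\{0\}$. The area formula \citep[Section~3.3]{EG} states that, for measurable $\phi\ge0$,
\[
\int\phi(\nu)\,|\det D\Psi_G(\nu)|\,d\nu=\int\sum_{\nu\in\Psi_G^{-1}(z)}\phi(\nu)\,dz.
\]
Taking for $\phi$ the indicators of compact annuli shows that almost every fiber $\Psi_G^{-1}(z)$ is countable. On the other hand, $\Psi_G$ is the gradient, away from the origin, of a convex function on $\RR^m$. Each fiber is thus a convex set with the origin removed, and a countable set of this form has at most one point. Hence the multiplier $\nu$ is almost surely unique on $\F_1$.

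For each $\nu\ne0$ the vector $G^\top\nu$ has a density. By Rademacher's theorem, the positive semidefinite matrix $H=\nabla^2f^*(G^\top\nu)$ exists for almost every $(G,\nu)$. It follows that the law of $(G,\nu)$, restricted to $\F_1$, has a density proportional to
\begin{equation}\label{density}
\exp\Big(-\frac{\|G\|_F^2}2-\frac{\|\rho(\nu)+Gh_G(\nu)\|^2}{2\sigma^2}\Big)\,\det\big(D\rho(\nu)+GHG^\top\big),
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm.

\medskip\noindent
\emph{The conditional law.}
Condition on $\nu$ and on $G^\top u$, where $u=\nu/\|\nu\|$. This fixes both $h=h_G(\nu)$ and $H$. Assume $h\ne0$, put $\bar h=h/\|h\|$, and decompose the remaining part of $G$ orthogonally as
\[
(I-uu^\top)G=q\bar h^\top+G_1,\qquad q\in u^\perp,\quad u^\top G_1=0,\quad G_1\bar h=0.
\]
The vector $\rho(\nu)$ is parallel to $u$, and the component of $Gh$ orthogonal to $u$ is $\|h\|q$. By \eqref{density}, the conditional density of $(q,G_1)$ is proportional to
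\[
\exp\Big(-\frac{\|G_1\|_F^2}2-\frac{\sigma^2+\|h\|^2}{2\sigma^2}\|q\|^2\Big)\,\mathcal J(q,G_1),\qquad \mathcal J=\det\big(D\rho(\nu)+GHG^\top\big).
\]

The matrix $D\rho(\nu)$ equals $I$ in case (a) and $\epsilon(I-uu^\top)/\|\nu\|$ in case (b). So $\mathcal J=\det(AA^\top)$, where $A=[\,D\rho(\nu)^{1/2},\ GH^{1/2}\,]$. The matrix $A$ depends on $q$ only through a rank-one term $qc^\top$ with $c$ fixed. Each of its minors is therefore an affine function of $q$. By the Cauchy--Binet formula, $\mathcal J$ is a nonnegative polynomial of degree at most two in $q$.

Every orthogonal matrix $O$ that fixes $u$ commutes with $D\rho(\nu)$, so $\mathcal J(Oq,OG_1)=\mathcal J(q,G_1)$. Integrating $\mathcal J$ against the Gaussian weight in $G_1$ thus leaves a nonnegative polynomial on $u^\perp$ that is orthogonally invariant and has degree at most two. Such a polynomial has the form $c_0+c_1\|q\|^2$ with $c_0,c_1\ge0$. Since $u^\perp$ has dimension $m-1$, the conditional law of
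\[
\frac{\sigma^2+\|h\|^2}{\sigma^2}\|q\|^2=\frac{\|(I-uu^\top)Gh\|^2}{\sigma^2S^2(\|h\|)}
\]
is a mixture of $\chi^2_{m-1}$ and $\chi^2_{m+1}$. This mixture stochastically dominates $\chi^2_{m-1}$, and $\|Gh\|\ge\|(I-uu^\top)Gh\|$. This proves \eqref{goal} for $i=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
Put $T=T(M^\circ)$ and $c=(w(M^\circ)+t)/\sqrt{m-2}$. We claim that, with probability at least $1-e^{-t^2/2}$,
\begin{equation}\label{angle}
\ip z{Gh}\le c\,\|z\|\,\|Gh\|\qquad\text{for all }h\in T.
\end{equation}
This is trivial if $c\ge1$ or $T=\{0\}$. Otherwise condition on $z$, let $\bar z=z/\|z\|$, and set
\[
U=\big\{cu-\sqrt{1-c^2}\,\bar z:\ u\perp z,\ \|u\|=1\big\}\subset\mathbb S^{m-1}.
\]
Then $w(U)=c\,\EE\chi_{m-1}\ge w(M^\circ)+t$, while $w(T\cap\mathbb S^{p-1})\le w(M^\circ)$. By Lemma~\ref{lem:gordon}, with the stated probability,
\[
c\,\|(I-\bar z\bar z^\top)Gh\|\ge\sqrt{1-c^2}\,\ip{\bar z}{Gh}\qquad\text{for all }h\in T.
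\]
When the right side is positive, squaring gives \eqref{angle}. Otherwise \eqref{angle} is immediate.

The remaining step is the tangent cone argument of \citet{Bellec}. Write $\mu=GM$, $\mu^\circ=GM^\circ$, $y=\mu+z$ and $\hat\mu=\Pi_\K y$. The projection inequality reads $\|y-\hat\mu\|^2+\|\hat\mu-\mu^\circ\|^2\le\|y-\mu^\circ\|^2$. Expand it, and apply \eqref{angle} to $\hat\mu-\mu^\circ\in GT$:
\[
\|\hat\mu-\mu\|^2\le\|\mu^\circ-\mu\|^2+2\ip z{\hat\mu-\mu^\circ}-\|\hat\mu-\mu^\circ\|^2\le\|\mu^\circ-\mu\|^2+c^2\|z\|^2.
\]
By \eqref{chi}, outside a further event of probability $2e^{-t^2/2}$, the right side is at most $(\sqrt m+t)^2(\|M-M^\circ\|^2+c^2\sigma^2)$. Since $m\le n$,
\[
\|M-M^\circ\|^2+c^2\sigma^2\le\frac{\sigma^2}{m-2}\Big\{\frac{n\|M-M^\circ\|^2}{\sigma^2}+(w(M^\circ)+t)^2\Big\}\le\frac{\sigma^2(W(M^\circ)+t)^2}{m-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:screen}]
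\emph{Wrong pairs rarely pass.}
Fix $(s,a)$, and let $b=b(N,a,6\sqrt n\,s)\in v^\perp$. This vector is independent of block 1. Given $b$, the residual norm in Step 1 is distributed as $(\sigma^2+\|b+av-M\|^2)^{1/2}\chi_k$, and $\|b+av-M\|\ge|a-\theta|$. Thus
\[
\PP\big((s,a)\text{ passes}\big)\le\PP(\chi_k\le x_{s,a}),\qquad x_{s,a}^2=\frac{\Lambda^2s^2}{\sigma^2+(a-\theta)^2}.
\]
Bounding the Gaussian density by its maximum gives $\PP(\chi_k\le x)\le2^{-k/2}x^2$ for $x\le1$. The sum of a nonnegative unimodal function over $s\ZZ$ is at most its maximum plus $1/s$ times its integral. Therefore
\begin{equation}\label{sums}
\sum_{a\in s\ZZ}x_{s,a}^2\le\Lambda^2\Big(\frac{s^2}{\sigma^2}+\frac{\pi s}\sigma\Big),\qquad
\sum_{a\in s\ZZ}\min(1,x_{s,a}^2)\le1+4\Lambda.
\end{equation}
Summed over the dyadic scales $s\le2\sigma$, the first bound is at most $18\Lambda^2$. So almost surely only finitely many pairs with $s\le2\sigma$ pass, and the search stops. Moreover, outside an event of probability $18\Lambda^22^{-k/2}$, every passing pair with $s\le2\sigma$ has $x_{s,a}>1$. For such a pair,
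\begin{equation}\label{pass}
\sigma\le\Lambda s\qquad\text{and}\qquad|a-\theta|\le\Lambda s.
\end{equation}

\medskip\noindent
\emph{Correct pairs pass.}
Now assume $\bar w^2<n$. Take $n$ large, and choose $t$ and $M^\circ$ as in the proof of Theorem~\ref{thm:main}. Then $\|M-M^\circ\|\le\sigma$ and $\sqrt{N-1}-w(M^\circ)-t\ge1$. By Lemma~\ref{lem:gordon} and \eqref{chi}, outside an event of probability $O(n^{-8})$, the bounds \eqref{norms} hold together with
\begin{gather*}
\|Gh\|\ge\|h\|\quad\text{and}\quad\|X_1h\|\le2\sqrt n\,\|h\|\qquad\text{for all }h\in T(M^\circ),\\
\|X_1v\|\le\sqrt n,\qquad\|Z_1\|\le\sigma\sqrt n,\qquad\|X_1P(M-M^\circ)\|\le\sigma\sqrt n,\qquad
1\le\frac{\|Y_1\|^2}{\sigma^2+\|M\|^2}\le n.
\end{gather*}
On this event, let $s\ge\sigma$ and $|a-\theta|\le s$. By \eqref{norms},
\[
\|y(a)-GM^\circ\|\le\|Z_2\|+\|G(M-M^\circ)\|+|a-\theta|\,\|\zeta\|<6\sqrt n\,s.
\]
So the program is strictly feasible, and its solution $\hat\beta$ satisfies $h=\hat\beta-M^\circ\in T(M^\circ)$. It follows that $\|h\|\le\|Gh\|\le12\sqrt n\,s$ and $\|X_1Ph\|\le3\sqrt n\,\|h\|\le36ns$. The residual
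\[
Y_1-X_1(P\hat\beta+av)=Z_1+X_1P(M-M^\circ)-X_1Ph+(\theta-a)X_1v
\]
has norm at most $3\sqrt n\,s+36ns\le\Lambda s$. Hence all such pairs pass.

\medskip\noindent
\emph{The outcome of the search.}
We have $s_0\ge\|Y_1\|\ge\max(\sigma,|\theta|)$. If $|a'-\theta|\le2s$, then one of $a'-s$, $a'$, $a'+s$ is within $s$ of $\theta$. By induction, $\mathcal L_s$ contains a point within $s$ of $\theta$ for every dyadic scale $s\in[\sigma,s_0]$. Thus $\hat s<2\sigma$. If $\hat s<s_0$, then $(\hat s,\hat a)$ passes, and \eqref{pass} gives \eqref{pilot}. If $\hat s=s_0$, then $\hat a=0$, and \eqref{pilot} follows from $s_0\ge\max(\sigma,|\theta|)$.

On these events, all the scales visited lie in the deterministic range
\[
\big[\sigma/(2\Lambda),\ 2\sqrt{n(\sigma^2+\|M\|^2)}\,\big],
\]
which contains $O(\log(n+\|M\|/\sigma))$ dyadic scales. By \eqref{sums}, the expected number of passing pairs at each scale is at most $1+4\Lambda$. By Markov's inequality, with probability at least $1-n^{-2}$ the range contains $O(n^3\log(n+\|M\|/\sigma))$ passing pairs. Each element of a list gives rise to at most three programs. The total failure probability is $n^{-2}+O(n^{-8})+18\Lambda^22^{-k/2}$, which is at most $2n^{-2}$ for large $n$.
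\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agg}]
For every probability vector $\mu$ we have $\sum_j\mu_j\|b_\mu-b_j\|^2=\frac12\sum_{i,j}\mu_i\mu_jd_{ij}^2$. The matrix with entries $\Gamma_{ij}+\frac12(r_i^2-r_j^2)$ is antisymmetric. Hence $\sum_j\mu_jF_j(\mu)=0$. The function $\sum_j\mu_jF_j(\lambda)$ is continuous, convex in $\lambda$ and linear in $\mu$, so the minimax theorem gives
\[
\max_jF_j(\hat\lambda)=\max_\mu\min_\lambda\sum_j\mu_jF_j(\lambda)\le0.
\]
The difference $\sum_i\lambda_i\|b_i-x\|^2-\|b_\lambda-x\|^2$ does not depend on $x$. Comparing its values at $x=PM$ and $x=b_j$ yields
\[
\|b_\lambda-PM\|^2-\delta_j^2=\|b_\lambda-b_j\|^2+\sum_i\lambda_i\big(\delta_i^2-\delta_j^2-d_{ij}^2\big).
\]
By the hypothesis and antisymmetry, for all $i$ and $j$,
\[
\delta_i^2-\delta_j^2\le\Gamma_{ij}+\max(r_i,r_j)\,d_{ij}\le\Gamma_{ij}+\tfrac12\big(r_i^2+r_j^2+d_{ij}^2\big).
\]
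Therefore $\|b_\lambda-PM\|^2-\delta_j^2\le F_j(\lambda)+r_j^2$. Taking $\lambda=\hat\lambda$ completes the proof.
\end{proof}

\section{Proof of the Corollary}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
The width $w(M)$ equals $\EE\|\Pi_{T(M)}g\|$, which is the expected distance from $g$ to the polar cone. Propositions 3.10 and 3.11 of \citet{CRPW} are proved by bounding the square of this expected distance by $2\kappa\log(p/\kappa)+5\kappa/4$ for sparse vectors and by $3r(p_1+p_2-r)$ for matrices of rank $r$.

A cone that is self-dual in a space of dimension $D$ has expected squared Gaussian projection $D/2$. At a sign vector, the tangent cone is an orthant, so $w^2(M)\le p/2$. At an orthogonal matrix, it is isometric to the orthogonal sum of the skew-symmetric matrices and the negative semidefinite cone. Hence
\[
w^2(M)\le\frac{p_1(p_1-1)}2+\frac{p_1(p_1+1)}4=\frac{3p_1^2-p_1}4.
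\]

In all four cases $w_*^2\le d$, and so $\bar w^2\le d+O(\sqrt{d\log n}+\log n)$. The remainder is $o(n-d)$ when $n-d\gg\sqrt{n\log n}$, and it is $o(d)$ when $d\gg\log n$. The assertions now follow from Theorem~\ref{thm:main}, since $t_{k,\alpha/2}\to z_{\alpha/2}$.
\end{proof}

\end{document}
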